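# A short proof of local well-posedness for the Vlasov–Poisson–Boltzmann system with the Cercignani–Lampis boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the local well-posedness theorem of Chen, Kim and Li for the Vlasov–Poisson–Boltzmann system in a convex domain with a Cercignani–Lampis wall. In Gaussian-weighted variables the wall kernel is bounded by a product of two Gaussians, so a single reflection replaces the analysis of stochastic cycles. A pointwise lower bound on the kinetic weight and an $L^1$ stability estimate complete the argument. The proof also removes the restriction on the wall temperature and the $L^3$ hypothesis on $\nabla_vf_0$, and it widens the range of exponents.

## 1. Introduction

### 1.1 The problem

Let $\Omega\subset\mathbb R^3$ be a bounded, uniformly convex $C^3$ domain with outward normal $n$. On $\partial\Omega$ put $v_\perp=v\cdot n$, $v_\parallel=v-v_\perp n$ and $\gamma_\pm=\{(x,v):\pm v_\perp>0\}$. Write
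$$\mathcal O=\Omega\times\mathbb R^3,\quad \mathcal D=(0,T)\times\mathcal O,\quad \Gamma_\pm=(0,T)\times\gamma_\pm,\quad d\gamma=|v_\perp|\,dt\,dS\,dv .$$
Let $\nabla=\nabla_{x,v}$ and $\langle v\rangle=(1+|v|^2)^{1/2}$, and let $F_\pm$ be the traces of $F$ on $\Gamma_\pm$. The system is
$$DF+\nu(F)F=Q^+(F,F),\qquad F(0)=F_0,\qquad F_-=\mathcal KF_+, \tag{1}$$
where $D=\partial_t+v\cdot\nabla_x+E\cdot\nabla_v$. The field is $E=E[F]=-\nabla_x\phi$, where
$$-\Delta\phi=\rho-\frac1{|\Omega|}\int_\Omega\rho\,dx,\qquad \partial_n\phi=0,\qquad \rho=\int F\,dv .$$
The sign of $E$ plays no role. The collision terms are
$$Q^+(F,G)=\iint B\,F(u')G(v')\,d\omega\,du,\qquad \nu(F)=\iint B\,F(u)\,d\omega\,du .$$
Here $v'=v+((u-v)\cdot\omega)\omega$, $u'=u+v-v'$, and $B=|v-u|^\kappa q_0\big(\frac{v-u}{|v-u|}\cdot\omega\big)$ with $0<\kappa\le1$ and $0\le q_0(s)\le C|s|$.

The wall has a temperature $0<T_w\in C^1(\partial\Omega)$, with maximum $T_M$, and accommodation coefficients $0<r_\perp\le1$ and $0<r_\parallel<2$. With the Bessel function $I_0$ written as an integral, the Cercignani–Lampis operator [3] is
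$$\mathcal KF(v)=\int_{u_\perp>0}K(x,v,u)F(u)\,u_\perp\,du,\qquad K=\frac{\int_0^\pi e^{-J(v,u)/(2T_w)}\,d\varphi}{2\pi^2r_\perp r_\parallel(2-r_\parallel)T_w^2},$$
$$J(v,u)=\frac{v_\perp^2+s_\perp^2u_\perp^2-2s_\perp v_\perp u_\perp\cos\varphi}{1-s_\perp^2}+\frac{|v_\parallel-s_\parallel u_\parallel|^2}{1-s_\parallel^2},$$
where $s_\perp=\sqrt{1-r_\perp}$ and $s_\parallel=1-r_\parallel$. If $(|v_\perp|,\varphi)$ are regarded as polar coordinates in a plane, the integral of a Gaussian density on $\mathbb R^4$ gives
$$\int_{v_\perp<0}K\,|v_\perp|\,dv=1. \tag{2}$$

A *solution* is a distributional solution with $|F|\le Ce^{-c|v|^2}$ for some $C,c>0$. Its traces exist by (T2) below. By (2) it conserves mass, so the mean of $\rho$ is the constant background density $\rho_0$ of [1]. We write $F=e^{-|v|^2/(4T_M)}f$.

We use the kinetic weight of Cao, Kim and Lee [2]. As they do, set $E(t)=e^tE[F_0]$ for $t<0$. Let $t_b$ be the backward exit time from $\Omega$ of the characteristic $\dot X=V$, $\dot V=E$ through $(t,x,v)$, and let $(x_b,v_b)$ be its exit state. Fix $\epsilon>0$ and a smooth $\chi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Then
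$$\alpha=\chi\Big(\frac{t-t_b+\epsilon}{\epsilon}\Big)|n(x_b)\cdot v_b|+1-\chi\Big(\frac{t-t_b+\epsilon}{\epsilon}\Big). \tag{3}$$
This weight is constant along characteristics in $\Omega$ and equals $|v_\perp|$ on $\Gamma_-$. At $t=0$ it depends only on $F_0$.

### 1.2 Previous results

Cao, Kim and Lee [2] constructed global solutions near a Maxwellian for diffuse reflection, building on Guo [6] and on Guo, Kim, Tonon and Trescases [7]. Chen [4, 5] treated the Cercignani–Lampis wall without a field, assuming
$$\frac{\min T_w}{T_M}>\max\Big(\frac{1-r_\parallel}{2-r_\parallel},\ \frac{\sqrt{1-r_\perp}-(1-r_\perp)}{r_\perp}\Big). \tag{4}$$

The best known result for (1) is that of Chen, Kim and Li [1, Theorem 1]. It asserts local existence, uniqueness and the bounds (6)–(8) below, with $L^3_x$ in (8). It assumes (4), the condition $e^{\tilde\theta|v|^2}\nabla_vf_0\in L^3$, and the range $3<p<6$, $1-2/p<\beta<2/3$. I know of no other proof of it. The recent work of Chen and Jin [8] concerns inflow data and a confining external field.

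### 1.3 The result

**Theorem.** *Let*
$$0<\tilde\theta<\theta<\frac1{4T_M},\qquad 3<p<\infty,\qquad 1-\frac2p<\beta<1-\frac1p. \tag{5}$$
*Suppose that $\|e^{\theta|v|^2}f_0\|_\infty\le M_0$ and $\|e^{\tilde\theta|v|^2}\alpha(0)^\beta\nabla f_0\|_p\le N_0$, where $M_0,N_0>0$. Then there are $\lambda=\lambda(M_0)>0$ and $T=T(M_0,N_0)>0$ such that (1) has exactly one solution on $[0,T]$. It is nonnegative if $F_0$ is, and it satisfies*
$$\sup_{t\le T}\|e^{\theta|v|^2-\lambda t\langle v\rangle^2}f(t)\|_\infty\le C_*M_0, \tag{6}$$
$$\sup_{t\le T}\|e^{\tilde\theta|v|^2-\lambda t\langle v\rangle}\alpha^\beta\nabla f(t)\|_p^p+\int_{\Gamma_+}\big|e^{\tilde\theta|v|^2-\lambda t\langle v\rangle}\alpha^\beta\nabla f\big|^p\,d\gamma<\infty, \tag{7}$$
$$\sup_{t\le T}\|\nabla_v f(t)\|_{L^p_xL^{1+\delta}_v}<\infty\qquad\text{for all }\delta\ge0\text{ with }\frac1{1+\delta}>\beta+\frac1p. \tag{8}$$
*In (7) and (8), $\nabla f$ is the weak gradient off the hypersurface $\Sigma=\{t_b=t\}$, and its boundary values are its limits along characteristics. It is the distributional gradient on all of $\mathcal D$ if and only if*
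$$F_0|_{\gamma_-}=\mathcal K(F_0|_{\gamma_+}). \tag{9}$$

All constants may depend on the fixed parameters: $\Omega$, $B$, $r_\perp$, $r_\parallel$, $\min T_w$, $T_M$, $\|T_w\|_{C^1}$, $\epsilon$ and the exponents in (5). The same is true in [1], where some of this dependence is implicit. The constant $C_*$ depends on nothing else.

**On compatibility.** Condition (9) is assumed in [2] but is not printed in [1]. It can fail under the hypotheses of [1]: since $K>0$, any nonzero $0\le F_0(v)\in C_c^\infty(\mathbb R^3)$ violates it. So [1, Theorem 1] must be read either with (9) or with the gradient taken off $\Sigma$. The theorem above contains it under both readings.

**What is new.** Condition (4) and the $L^3$ hypothesis are removed, the range of $(p,\beta)$ is larger, and uniqueness requires no regularity of the competing solution. The main contribution is the simpler proof, which uses no result from [1] or [2].

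| In [1] | Here |
|---|---|
| Stochastic cycles and iterated Gaussian–Bessel integrals | Lemma 1 and one reflection |
| Velocity-dependent splittings of $\gamma_+$ and a non-grazing trace lemma | The same single reflection |
| Integrability of $\alpha^{-\sigma}$, quoted from [2] | A pointwise bound, proved in Lemma 2 |
| A separate propagation estimate in $L^3_xL^{1+\delta}_v$ | Hölder's inequality |
| Velocity averaging and convergence of the iterated weights | Not needed |

The weight $\alpha$, and the idea of pairing a difference of fields with $\nabla_vF$, come from [2]. The fact that only nearly grazing particles return quickly to the wall is a basic mechanism in [6, 7]. Lemma 2 is a variant of the velocity lemma of those papers.

### 1.4 Standard tools

We use Liouville's theorem, the calculus of Sobolev and BV functions [9], and the following two linear facts. Put $p'=p/(p-1)$. By (5), $p'<3/2$ and $\beta p'<1$.

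**(T1) The Neumann problem.** The field generated by $\rho$ satisfies
$$\|E\|_\infty+\|E\|_{H^1}\le C\|\rho\|_p,\qquad \|E\|_{p'}\le C\|\rho\|_1,\qquad \|E\|_{C^1}\le C\|\rho\|_{W^{1,p}},$$
$$|E(x)-E(y)|\le C\|\rho\|_\infty|x-y|\log\big(e+|x-y|^{-1}\big).$$
These follow from $H^2$ and Schauder theory, and from the bounds $|\nabla_x^j\mathcal G(x,y)|\le C|x-y|^{-1-j}$, $j=1,2$, for the Neumann function $\mathcal G$. See [10] and [11, Appendix C].

**(T2) Traces** (Mischler [12]). Let $E\in L^\infty_t(L^\infty\cap H^1)(\Omega)$, $|U|\le Ce^{-c|v|^2}$ and $DU\in L^1(\mathcal D)$. Then $U\in C([0,T];L^1)$. It has traces $U_\pm$, characterized by Green's formula and obeying the same Gaussian bound, and
$$\|U(t)\|_1+\int_{\Gamma_+^t}|U_+|\,d\gamma\le\|U(0)\|_1+\int_{\Gamma_-^t}|U_-|\,d\gamma+\int_0^t\|DU\|_1\,ds, \tag{10}$$
where $\Gamma^t_\pm=(0,t)\times\gamma_\pm$.

Finally, fix $\xi\in C^2(\mathbb R^3)$ with $\Omega=\{\xi>0\}$, $\xi\le1$ and $-\nabla^2\xi\ge cI$. One may take $1$ minus the squared gauge function of $\Omega$, smoothed near its center. On $\bar\Omega$, $\xi$ is comparable to the distance to $\partial\Omega$, and $\xi+|\nabla\xi|\ge c$.

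## 2. Three estimates

Put $a=\theta+\frac1{4T_M}$ and $b=\tilde\theta+\frac1{4T_M}$, so that $0<b<a<\frac1{2T_M}$.

### 2.1 The wall

**Lemma 1.** *There are $C_0,c_0>0$ such that, for $s\in\{a,b\}$,*
$$K+|\nabla_{x,v}K|\le C_0\,e^{-(s+c_0)|v|^2}\,e^{(s-c_0)|u|^2}, \tag{11}$$
*where the $x$-derivatives are tangential.*

*Proof.* Expanding the squares gives $J\ge0$ and
$$J(v,u)-J(u,v)=|v|^2-|u|^2,\qquad J(v,u)+J(u,v)\ge\frac{1-s_*}{1+s_*}\big(|u|^2+|v|^2\big),$$
where $s_*=\max(s_\perp,|s_\parallel|)<1$. The identity is the reciprocity law of the kernel. Hence
$$\frac{J(v,u)}{2T_w}-s\big(|v|^2-|u|^2\big)=\Big(\frac1{2T_w}-s\Big)J(v,u)+sJ(u,v)\ge2c_0\big(|u|^2+|v|^2\big).$$
Differentiating $K$ produces only factors of size $O(1+|u|^2+|v|^2)$. ∎

Define
$$W=e^{a|v|^2-\lambda t\langle v\rangle^2},\qquad w=e^{b|v|^2-\lambda t\langle v\rangle},$$
$$C_*=1+C_0\int e^{-c_0|u|^2/2}|u|\,du,\qquad M=C_*M_0 .$$
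We will choose $\lambda\ge1$ large and then $T$ small, always with
$$\lambda T\le\min\{1,\ (a-b)/2,\ c_0/2\}. \tag{12}$$
In particular $w/W\le e^{-(a-b)|v|^2/2}$. From now on $C$ and $c$ may depend on $M_0$, but not on $N_0$, $\lambda$ or $T$.

### 2.2 The kinetic weight

**Lemma 2.** *Let $W|G|\le M$. Define $\alpha$ by (3), using the field $E[G]$ for $t\ge0$ and $e^tE[F_0]$ for $t<0$.*

*(i) Characteristics enter and leave $\Omega$ transversally, and $\alpha\le C\langle v\rangle$.*

*(ii) For $0\le\sigma<1$ and $c>0$, uniformly in $(t,x,v)\in[0,T]\times\bar\Omega\times\mathbb R^3$,*
$$\int\Big(\frac{e^{-c|v-u|^2}}{|v-u|}+e^{-c|u|^2}\Big)\alpha(t,x,u)^{-\sigma}\,du\le C_{c,\sigma}. \tag{13}$$

*(iii) If $(t,x,u)\in\Gamma_+$ and $t_b\le t$, then $u_\perp\le Ct\langle u\rangle^2$. Consequently*
$$\int_{u_\perp>0,\ t_b\le t}e^{-c|u|^2}\alpha^{-\sigma}u_\perp\,du\le C_{c,\sigma}\,T. \tag{14}$$

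*Proof.* Along a characteristic in $\bar\Omega$, the function $\Xi(s)=\xi(X(s))$ satisfies
$$\ddot\Xi=-\Theta+r,\qquad \Theta=-V\cdot\nabla^2\xi\,V\asymp|V|^2,\qquad r=E\cdot\nabla\xi .$$
Since $E\cdot n=0$ on $\partial\Omega$, (T1) gives $|E|\le C$ and $|r|\le C\,\Xi\log(e/\Xi)$.

Consider a piece of characteristic in $\bar\Omega$ of duration $L\le1+\epsilon$. Suppose that it starts on $\partial\Omega$ with $|V_\perp|\le\alpha_0$, where $0<\alpha_0\le1$, and ends at $(x,v)$. We claim that for every $\vartheta\in(0,1)$,
$$\xi(x)+\min(1,|v|)\,|v\cdot\nabla\xi(x)|\le C_\vartheta\,\alpha_0^\vartheta. \tag{15}$$

Parametrize the piece by $[0,L]$. Put $\ell=\log(e/\alpha_0)$ and $U=\Xi+\alpha_0$. Treating the cases $\Xi\ge\alpha_0$ and $\Xi\le\alpha_0$ separately, we get $|r|\le C\ell U$. Thus $\ddot U\le C\ell U$ and $U(0)+|\dot U(0)|\le C\alpha_0$, so $U\le C\alpha_0e^{C\sqrt\ell}$. Therefore
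$$\Xi+|r|+|\dot\Xi(0)|\le C\alpha_0^\vartheta .$$
Since $\Xi(L)\ge0$, Taylor's formula now gives $\int_0^L(L-s)\Theta\,ds\le CL\alpha_0^\vartheta$.

Let $s_0=cL\min(1,|v|)$, with $c\le1/2$ so small that $|V|\asymp|v|$ on $[L-2s_0,L]$. Then $\int_{L-s_0}^L\Theta\le C\int_{L-2s_0}^{L-s_0}\Theta$, and so
$$s_0\int_0^L\Theta\le Cs_0\int_0^{L-s_0}\Theta\le C\int_0^L(L-s)\Theta\,ds\le CL\alpha_0^\vartheta .$$
As $|\dot\Xi(L)|\le C\alpha_0^\vartheta+\int_0^L\Theta$, this proves (15).

(i) Letting $\alpha_0\to0$ in (15) shows that a piece starting tangentially cannot reach $\Omega$. Time reversal gives the same statement for exits. The upper bound on $\alpha$ follows from $|E|\le C$.

(ii) Let $e_x$ be a unit vector parallel to $\nabla\xi(x)$, chosen arbitrarily if $\nabla\xi(x)=0$. Either $\alpha\ge1$, or (15) applies with $\alpha_0=\alpha$. In both cases
$$\alpha(t,x,u)^\vartheta\ge c\min(1,|u|)\min(1,|u\cdot e_x|).$$
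Choose $\vartheta$ with $\sigma'=\sigma/\vartheta<1$, and let a bar denote projection onto $e_x^\perp$. Then
$$\frac{\alpha^{-\sigma}}{|v-u|}\le C\,\frac{1+|\bar u|^{-\sigma'}}{|\bar v-\bar u|}\,\big(1+|u\cdot e_x|^{-\sigma'}\big).$$
The integral of the right side against $e^{-c|v-u|^2}$ is a product of an integral over a plane and an integral over a line. Both are uniformly bounded, because $1+\sigma'<2$ and $\sigma'<1$. The second term of (13) follows from the first, with $v=0$ and a smaller $c$.

(iii) Here $\Xi$ vanishes at both ends of an interval of length at most $t$, and $|\ddot\Xi|\le C\langle u\rangle^2$. Rolle's theorem gives the bound on $u_\perp$. Then (14) follows from (13). ∎

### 2.3 Collisions and the iteration class

Let $\mathbf k(v)=|v|^{-1}e^{-c_1|v|^2}$, where $c_1>0$ is small in terms of $a$ and $b$. For small $c_1$,
$$\mathbf k(v-u)\,w(u)\ge c\,\langle v-u\rangle\,e^{-(a-b)|v|^2/2}. \tag{16}$$
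If the distribution $\nabla G$ is a Radon measure on $\mathcal D$, put
$$A_G=\mathbf k*_v\big(w|\nabla G|\big),\qquad \varpi=\min(1,t\langle v\rangle)^\beta .$$
Note that $t^\beta\le\varpi\le1$. Define
$$\mathcal X=\big\{G\in C([0,T];L^1(\mathcal O)):\ W|G|\le M,\ \ \|\varpi A_G\|_{L^p(\mathcal D)}\le1\big\}.$$
We allow measures, and insert the factor $\varpi$, only to accommodate a jump across $\Sigma$.

The class $\mathcal X$ does not involve $\alpha$, and it is closed in $C([0,T];L^1)$. Indeed, its last condition says that
$$\int w\,(\mathbf k*\psi)\,d|\nabla G|\le\|\psi/\varpi\|_{p'}\qquad\text{for all }0\le\psi\in C_c(\mathcal D),$$
and the left side is lower semicontinuous in $G$.

**Lemma 3.** *Let $G\in\mathcal X$, $\nu=\nu(G)$, $H=Q^+(G,G)$ and $E=E[G]$. Let $m_G$ be the $(t,x)$-marginal of $|\nabla G|$. Then $E$ is continuous, and*
$$|\nu|+W|H|\le C\langle v\rangle,\qquad w|\nabla H|+\frac wW|\nabla\nu|\le CA_G, \tag{17}$$
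$$\|t^\beta m_G\|_{L^p_{t,x}}\le C,\qquad \int_0^T\|E\|_{C^1}\,dt\le CT^{1/p'-\beta}. \tag{18}$$

*Proof.* The first bound in (17) follows from $W(u')W(v')=W(u)W(v)$. Since $\nu$ is a constant multiple of $|\cdot|^\kappa*_vG$, the bound on $\nabla\nu$ follows from (16).

Inequality (16) also gives $m_G\le C\int_{|v|\le1}A_G\,dv$. Since $|\nabla_x\rho|\le m_G$, (18) follows from (T1) and Hölder's inequality in $t$. The field is continuous because $\rho\in C_tL^p_x$.

For $\nabla H$ we use Carleman's variables $\eta=v'-v$ and $\zeta=u'-v$. They satisfy $\eta\perp\zeta$, $u=v+\eta+\zeta$ and $du\,d\omega=2|\eta|^{-2}d\eta\,d\zeta$, where $d\zeta$ is area on $\eta^\perp$. Thus $H=\int G(v+\eta)G(v+\zeta)\,d\Pi$, where the measure $\Pi$ does not depend on $v$ and
$$0\le d\Pi\le C|\eta+\zeta|^{\kappa-1}\,|\eta|^{-1}d\eta\,d\zeta .$$
This majorant is symmetric in $\eta$ and $\zeta$, because $|\eta|^{-1}d\eta\,d\zeta$ is the measure $\delta(\eta\cdot\zeta)$ on $\mathbb R^6$. Leibniz's rule, applied after mollification, therefore gives
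$$|\nabla H|\le C\iint\frac{|\nabla G|(v+\eta)}{W(v+\zeta)}\,|\zeta|^{\kappa-1}\,d\zeta\,\frac{d\eta}{|\eta|}.$$
Conservation of energy implies $\langle v'\rangle\le\langle v\rangle+|u|$. Since also $u-u'=\eta$,
$$\frac{w(v)}{w(v')W(u')}\le Ce^{-b|u|^2+|u|-(a-b)|u'|^2/2}\le Ce^{-c_1|\eta|^2-c_1|v+\zeta|^2}.$$
Finally $\int_{\eta^\perp}|\zeta|^{\kappa-1}e^{-c_1|v+\zeta|^2}d\zeta\le C$. Hence $w|\nabla H|\le CA_G$. ∎

We now fix $\lambda$. Since $|E|\le C$, (12) and (17) allow us to take it so large that, for all $G\in\mathcal X$,
$$\max\Big(\frac{DW}W,\frac{Dw}w\Big)+|\nu|\le-\frac\lambda2\langle v\rangle,\qquad W|H|\le\frac\lambda2M_0\langle v\rangle. \tag{19}$$

## 3. The linear problem

**Proposition 4.** *Let $T=T(M_0,N_0)$ be small. For $G\in\mathcal X$, let $E,\nu,H,\alpha$ be as in Lemmas 2 and 3. Then the problem*
$$DF+\nu F=H,\qquad F(0)=F_0,\qquad F_-=\mathcal KF_+ \tag{20}$$
*has a solution $F=\Phi G\in\mathcal X$, which is nonnegative if $F_0$ and $G$ are. Off $\Sigma$ it has a weak $(x,v)$-gradient $\partial F$, and*
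$$\sup_{t\le T}\|w\alpha^\beta\partial F(t)\|_p+\|w\alpha^\beta\partial F\|_{L^p(\Gamma_+,d\gamma)}\le C(1+N_0). \tag{21}$$
*The jump of $F$ across $\Sigma$ vanishes if and only if (9) holds.*

*Proof.* Put $N=1+N_0$. The hypotheses give $\|e^{b|v|^2}\alpha(0)^\beta\nabla F_0\|_p\le CN$. By (13) and Hölder's inequality, $F_0\in W^{1,1}(\mathcal O)$. In particular, the traces in (9) exist.

Extend $E$ to $\mathbb R^3$ by an operator that is bounded on $C^0$ and on $C^1$. By Lemma 3, the flow $Z(t,y)$ starting from $y\in\mathbb R^6$ at time $0$ is $C^1$. For small $T$, the flow between any two times has Lipschitz constant at most $2$. Let $Y(t,\cdot)$ be the inverse of $Z(t,\cdot)$, and let $X^0$ be its position component. From $X^0=x-tv+\int_0^tsE(s,X(s))\,ds$, $DX^0=0$ and (18), we get for small $T$
$$|\partial_vX^0+tI|\le t/2,\qquad |\nabla_{t,x,v}X^0|\le C\langle v\rangle. \tag{22}$$

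**Step 1. Construction and the uniform bound.** First prescribe an inflow $F_-=g$ with $W|g|\le M$. Call a maximal piece of characteristic in $\mathcal D$ an *arc*. An arc that starts inside $\mathcal O$ has starting time $\tau=0$ and datum $F_{\rm in}(y)=F_0(y)$. An arc that starts at the wall at time $\tau=\tau(y)$ has datum $F_{\rm in}(y)=g(\tau,Z(\tau,y))$. Let a tilde denote composition with $Z$, and define $F$ on each arc by
$$\tilde F(t,y)=e^{-\int_\tau^t\tilde\nu}F_{\rm in}(y)+\int_\tau^te^{-\int_s^t\tilde\nu}\,\tilde H(s,y)\,ds. \tag{23}$$

By Liouville's theorem the flow preserves flux measure, which is $dx\,dv$ on time slices and $d\gamma$ on $\Gamma_\pm$. Lebesgue measure on $\mathcal D$ is the product of flux measure and time along arcs. So (23) is a distributional solution, and its traces are its values at the ends of arcs.

By (19), $D(W|F|)\le\frac\lambda2\langle v\rangle(M_0-W|F|)$. Hence $W|F|\le M$ everywhere, and $W|F|\le M_0$ where $t_b>t$. Lemma 1 gives
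$$W|\mathcal KF_+|\le C_0\int_{u_\perp>0}e^{-c_0|u|^2/2}\,W|F_+|\,u_\perp\,du .$$
Split this integral into the parts $t_b>t$ and $t_b\le t$. By (14),
$$W|\mathcal KF_+|\le(C_*-1)M_0+CTM\le M$$
for small $T$.

Changing $g$ changes $F_+$ only where $t_b\le t$. So the same estimate shows that $g\mapsto\mathcal KF_+$ has Lipschitz constant $CT\le1/2$ in the norm $\|Wg\|_\infty$. Its iterates $g^n$, starting from $g^0=0$, converge to a fixed point, which defines $\Phi G$. The construction preserves nonnegativity.

In Steps 2–5 we work with any inflow $g$ that satisfies $W|g|\le M$ and $[g]<\infty$. Here
$$[g]=\|j_g\|_{L^p((0,T)\times\partial\Omega)},\qquad j_g(t,x)=\operatorname*{ess\,sup}_{v}\,e^{(b+c_0)|v|^2}|\nabla_\Gamma g|,$$
and $\nabla_\Gamma$ is the gradient on the manifold $(0,T)\times\partial\Omega\times\mathbb R^3$.

**Step 2. The derivative off $\Sigma$.** By transversality, the entry and exit times are locally $C^1$ functions of $y$. The maps from $y$ to the entry and exit points are local $C^1$ diffeomorphisms. The set $\Sigma$ is relatively closed and is locally given by $\xi(X^0)=0$. By (22) it is a $C^1$ hypersurface, both in $\mathcal D$ and in $\Gamma_+$.

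On each side of $\Sigma$, differentiating (23) gives
$$\begin{aligned}P:=\nabla_y\tilde F={}&e^{-\int_\tau^t\tilde\nu}\Big(\nabla F_{\rm in}+(\tilde\nu\tilde F-\tilde H)\big|_{t=\tau}\nabla\tau\Big)\\&+\int_\tau^te^{-\int_s^t\tilde\nu}\big(\nabla_y\tilde H-\tilde F\,\nabla_y\tilde\nu\big)\,ds.\end{aligned} \tag{24}$$
We have $\frac12|\partial F|\le|P|\le2|\partial F|$. On $\Gamma_\pm\setminus\Sigma$, the gradient $\nabla_\Gamma F_\pm$ is the tangential part of
$$(\partial_tF,\partial F)=\big(H-\nu F-(v,E)\cdot\partial F,\ \partial F\big).$$

For smooth $F_0,g,\nu,H$ these identities are the chain rule. In general, note that $\nabla\nu$ and $\nabla H$ are integrable on bounded subsets of $\mathcal D$, by (17) and $\beta p'<1$. Near a given arc, approximate $F_0,g$ in $W^{1,1}$ and $\nu,H$ in $L^1_tW^{1,1}_{x,v}$ by uniformly bounded smooth functions. The boundary traces of $\nu$ and $H$ then converge in $L^1$. So (23), (24) and their end values converge locally in $L^1$, and the identities persist. This also shows that $F$ and $F_+$ are locally $W^{1,1}$ on each side of $\Sigma$, up to $\Sigma$.

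We solve the boundary identity for the normal derivative on $\Gamma_-$, and use it directly on $\Gamma_+$. With (17), this gives
$$\begin{aligned}|v_\perp||\partial F|&\le C\langle v\rangle\big(|\nabla_\Gamma g|+W^{-1}\big)&&\text{on }\Gamma_-,\\ |\nabla_\Gamma F_+|&\le C\langle v\rangle\big(|\partial F|+W^{-1}\big)&&\text{on }\Gamma_+\setminus\Sigma.\end{aligned} \tag{25}$$

**Step 3. The jump.** The distributional gradients of $F$ and $F_+$ also have a part carried by $\Sigma$. It is bounded by $2M/W$ times surface measure. Let $\Sigma_{t,x}=\{v:(t,x,v)\in\Sigma\}$. By (22), on $\Sigma$ we have
$$\frac{|\nabla_{t,x,v}\,\xi(X^0)|}{|\nabla_v\,\xi(X^0)|}\le\frac{C\langle v\rangle}t .$$
The coarea formula therefore gives
$$w\,|\text{jump part}|\le Ct^{-1}e^{-c|v|^2}\,\mathcal H^2|_{\Sigma_{t,x}}(dv)\;dt\,dx, \tag{26}$$
with $dS$ in place of $dx$ on $\Gamma_+$.

Again by (22), the map $v\mapsto X^0/t$ is uniformly bi-Lipschitz. It sends $\Sigma_{t,x}$ into the convex surface $t^{-1}\partial\Omega$. So $\Sigma_{t,x}$ has area at most $CR^2$ in any ball of radius $R$. Summing over dyadic shells, we get for every $c>0$
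$$\int_{\Sigma_{t,x}}\Big(\frac{e^{-c|v-u|^2}}{|v-u|}+e^{-c|u|^2}\Big)\,d\mathcal H^2(u)\le C_c. \tag{27}$$

**Step 4. The weighted $L^p$ bound.** Let $h=w\alpha^\beta|P|$. The weight $\alpha$ is constant on arcs and is at most $C\langle v\rangle$. So (24), (17) and (19) give
$$Dh\le-\tfrac\lambda2\langle v\rangle h+C\langle v\rangle^\beta A_G .$$
We have $\langle v\rangle^\beta=\varpi\max(\langle v\rangle,1/t)^\beta$ and $\max(\langle v\rangle,1/t)^{\beta p'}\le\langle v\rangle+t^{-\beta p'}$. Young's inequality then yields
$$D(h^p)\le t^{-\beta p'}h^p+C(\varpi A_G)^p .$$
Since $t^{-\beta p'}$ is integrable, on almost every arc
$$h^p\le Ch_{\rm in}^p+C\int_{\rm arc}(\varpi A_G)^p\,ds, \tag{28}$$
where $h_{\rm in}$ is the value of $h$ at the start of the arc.

At $t=0$ we have $\|h\|_p\le CN$. On $\Gamma_-$, (25) gives $h\le Ce^{-c|v|^2}|v_\perp|^{\beta-1}(1+j_g)$. Because $(\beta-1)p+1>-1$, it follows that $\|h\|_{L^p(\Gamma_-,d\gamma)}\le C(1+[g])$. Integrating (28) against flux measure gives
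$$\begin{aligned}\sup_t\|h(t)\|_p+\|h\|_{L^p(\Gamma_+,d\gamma)}&\le C(N+[g]),\\ \|\mathbf 1_{t_b>t}\,h\|_{L^p(\Gamma_+,d\gamma)}&\le CN.\end{aligned} \tag{29}$$
The second line holds because those arcs start inside $\mathcal O$.

**Step 5. One reflection.** Let $g'=\mathcal KF_+$. The function $u_\perp F_+$, extended by zero to $u_\perp\le0$, is the limit of $(u_\perp-s)_+F_+$ as $s\downarrow0$. So its gradient is bounded by $u_\perp|\nabla_\Gamma F_+|+C\langle u\rangle/W$, with no contribution from the grazing set.

Differentiate $g'$ under the integral, and apply Lemma 1 with $s=b$, (25) and (26):
$$j_{g'}\le C+C\int_{u_\perp>0}e^{-c|u|^2}\alpha^{-\beta}h\,u_\perp\,du+C\int_{\Sigma_{t,x}}e^{-c|u|^2}\frac{u_\perp}t\,d\mathcal H^2(u).$$
The last term is bounded, by Lemma 2(iii) and (27). Split the middle term into the parts $t_b>t$ and $t_b\le t$, and apply Hölder's inequality for the measure $u_\perp du$. By (13) and (14) with $\sigma=\beta p'$, and by (29),
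$$[g']\le CN+CT^{1/p'}(N+[g])\le CN+\tfrac12[g]$$
for small $T$.

Hence the iterates of Step 1 satisfy $[g^n]\le CN$. Taking a weak $L^p$ limit of the $j_{g^n}$, we see that their limit $g$ satisfies the same bound. Steps 2–4 therefore apply to $F=\Phi G$, and (29) gives (21).

**Step 6. $F\in\mathcal X$.** Continuity in time follows from (T2), and $W|F|\le M$ was proved in Step 1. On $\Sigma_{t,x}$ we have $\xi(x)\le Ct\langle u\rangle$. So (26) and (27) give
$$A_F\le2\,\mathbf k*(\alpha^{-\beta}h)+Ct^{-1}e^{-c|v|^2-c\xi(x)/t}.$$
By Hölder's inequality and (13), $(\mathbf k*(\alpha^{-\beta}h))^p\le C\,\mathbf k*h^p$. Also $\int_\Omega e^{-c\xi/t}dx\le Ct$. Using $\varpi\le1$ for the first term and $\varpi\le(t\langle v\rangle)^\beta$ for the second, we get
$$\|\varpi A_F\|_p^p\le CTN^p+C\int_0^Tt^{(\beta-1)p+1}\,dt .$$
This is at most $1$ for small $T$.

**Step 7. Compatibility.** On a compact subset of $\gamma_+$, Lemma 2(iii) gives $t_b>t$ for small $t$. There $F_+=F_0\circ Y+O(t)$, and $Y$ is a $C^1$ collar chart of $\gamma_+$. Hence $F_+(t)\to F_0|_{\gamma_+}$ in $L^1_{\rm loc}$ as $t\downarrow0$. By the Gaussian bound, the trace of $g$ at $t=0$ is $\mathcal K(F_0|_{\gamma_+})$.

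The set $\Sigma$ consists of the arcs that leave points $y\in\gamma_-$ at time $0$. By (23), the jump along such an arc is
$$e^{-\int_0^t\tilde\nu}\,\big(\mathcal K(F_0|_{\gamma_+})-F_0|_{\gamma_-}\big)(y).$$
It vanishes almost everywhere exactly when (9) holds. ∎

## 4. Stability and proof of the theorem

**Lemma 5.** *Let $G_2\in\mathcal X$ and $F_2=\Phi G_2$. Let $G_1$ and $F_1$ be bounded by Gaussians, and suppose that $F_1$ solves (20) with the coefficients generated by $G_1$. Then for all $R\ge1$,*
$$\|(F_1-F_2)(t)\|_1^{p'}\le Ce^{-cR^2}+CR^{p'}\int_0^ts^{-\beta p'}\Big(\|F_1-F_2\|_1^{p'}+\|G_1-G_2\|_1^{p'}\Big)ds. \tag{30}$$
*The constants may depend on the Gaussian bounds, but not on $R$.*

*Proof.* Let $D_i$ be the transport operator of $E_i=E[G_i]$, and let $S_i=D_iF_i=Q^+(G_i,G_i)-\nu(G_i)F_i$. Mollify in velocity: $F_2^\eta=\varrho_\eta*_vF_2$. Then
$$D_1F_2^\eta=\varrho_\eta*S_2+(E_1-E_2)\cdot\nabla_vF_2^\eta+(v\varrho_\eta)*\nabla_xF_2 .$$
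With $m=m_{F_2}$, the last two terms have $L^1(\mathcal O)$ norms at most $\|E_1-E_2\|_{p'}\|m\|_p$ and $\eta\|m\|_1$.

By (18) and its equation, $F_2$ is BV on bounded subsets of $\mathcal D$. Its traces are therefore its BV traces, and they commute with convolution in $v$. Apply (10) to $F_1-F_2^\eta$ and let $\eta\to0$. By (2), the incoming boundary term is then at most the outgoing one. With (T1) we obtain
$$\|(F_1-F_2)(t)\|_1\le\int_0^t\Big(\|S_1-S_2\|_1+C\|m\|_p\|G_1-G_2\|_1\Big)ds .$$

The change of variables $(u,v)\mapsto(u',v')$ gives
$$\|Q^+(U,U')\|_{L^1_v}+\|\nu(U)U'\|_{L^1_v}\le C\|\langle v\rangle U\|_{L^1_v}\|\langle v\rangle U'\|_{L^1_v}.$$
Cutting at $|v|=R$ and using the Gaussian bounds, we find
$$\|S_1-S_2\|_1\le CR\big(\|F_1-F_2\|_1+\|G_1-G_2\|_1\big)+Ce^{-cR^2}.$$
Hölder's inequality in $s$, together with $\|s^\beta m\|_{L^p_{s,x}}\le C$, now gives (30). ∎

We use Lemma 5 through the following observation. Suppose that a bounded measurable function $y\ge0$ satisfies
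$$y(t)\le Ce^{-cR^2}+CR^{p'}\int_0^ts^{-\beta p'}y(s)\,ds\qquad\text{for all }R\ge1. \tag{31}$$
Gronwall's lemma gives $y\le C\exp(-cR^2+CR^{p'})$. Since $p'<2$, letting $R\to\infty$ shows that $y=0$.

**Existence.** Let $F^0=0$ and $F^{n+1}=\Phi F^n$. All iterates lie in $\mathcal X$. By (30) and dominated convergence, the function
$$y(t)=\lim_{l\to\infty}\ \sup_{n,k\ge l}\ \sup_{s\le t}\|(F^n-F^k)(s)\|_1^{p'}$$
satisfies (31). So $F^n$ converges in $C([0,T];L^1)$ to some $F\in\mathcal X$.

Next apply (30) with $G_1=F$, $F_1=\Phi F$ and $G_2=F^n$, and let $n\to\infty$. Then $\|\Phi F-F\|_1^{p'}$ satisfies (31), so $F=\Phi F$. Thus $F$ solves (1), and it is nonnegative if $F_0$ is.

**Uniqueness.** If $F_1$ is any solution of (1), apply (30) with $G_1=F_1$ and $G_2=F$. Then $\|F_1-F\|_1^{p'}$ satisfies (31), so $F_1=F$.

**The estimates.** The bound (6) is $W|F|\le M$. Since $F=\Phi F$, Proposition 4 applies with the weight $\alpha$ generated by $F$ itself. It gives the assertion about (9). It also gives (7), because off $\Sigma$
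$$e^{\tilde\theta|v|^2-\lambda t\langle v\rangle}\alpha^\beta|\nabla f|\le w\alpha^\beta\big(|\partial F|+C|v||F|\big)\le w\alpha^\beta|\partial F|+Ce^{-c|v|^2}.$$

Finally, let $\frac1q=\frac1{1+\delta}-\frac1p$, so that $\beta q<1$. By Hölder's inequality,
$$\|\nabla f\|_{L^{1+\delta}_v}\le\big\|e^{-\tilde\theta|v|^2+\langle v\rangle}\alpha^{-\beta}\big\|_{L^q_v}\,\big\|e^{\tilde\theta|v|^2-\lambda t\langle v\rangle}\alpha^\beta\nabla f\big\|_{L^p_v}.$$
The first factor is bounded uniformly in $(t,x)$ by (13). Taking the $L^p_x$ norm gives (8). Since $p>3$ and $\Omega$ is bounded, this includes the $L^3_xL^{1+\delta}_v$ bound of [1]. ∎
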